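\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.75cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{corr*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Validity of the resonant approximation]{The range of validity of the resonant approximation for the one-dimensional nonlinear Schr\"odinger equation with harmonic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 37K45}

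\begin{document}

\begin{abstract}
Solutions of size $\epsilon$ of the one-dimensional NLS with harmonic trapping and nonlinearity $|u|^{2k}u$ are known to follow a resonant system in the harmonic Sobolev spaces of order $s>1/2$. We prove that this approximation holds exactly when $s\geq\max(0,1/2-1/k)$. For the cubic and quintic equations it holds for all small $L^2$ data, with no a priori assumption, up to times $c\,\epsilon^{-2k}\log(1/\epsilon)$. We then prove, for every $k$ and at every admissible regularity, that the error can grow exponentially, so that the approximation breaks down by time $C\epsilon^{-2k}\log(1/\epsilon)$, even after a correction of the phases. The main step is the construction, for every $k$, of an unstable rotating wave of the resonant system whose instability is excited by the nonresonant terms.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The spectrum of the harmonic oscillator is an arithmetic progression, so a weak nonlinearity acts on trapped waves mainly through exact resonances. Discarding all other interactions gives a resonant Hamiltonian system. To transfer information from this system to the nonlinear Schr\"odinger equation (NLS), one has to know for which data, and for how long, the two flows agree.

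Germain, Hani and Thomann \cite[Theorem 3.1]{GHT} proved an approximation theorem for the two-dimensional cubic equation at regularity $s>1$. They assume a bound on the resonant solution, and they observe that their estimate is useful for a logarithmic factor longer than the nonlinear time scale. Fennell \cite[Theorem 2.3]{Fennell} proved the one-dimensional counterpart for all odd powers and $s>1/2$; this is the theorem that we improve. Both proofs take place in a Banach algebra, as does the higher order averaging theory of \cite{CCMM}. For a related model with strong magnetic confinement, averaging on fixed intervals of the slow time was justified in \cite{FMS}, and in the energy space in \cite{Kawakami}.

In this article we find the optimal regularity and the optimal time scale in dimension one. To our knowledge the logarithmic time scale was not previously known to be optimal for any power.

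\subsection{Presentation of the equations}

Let $k\geq1$ be an integer and $H=-\partial_x^2+x^2$. We consider
\begin{equation}\label{nls}
iu_t+Hu=|u|^{2k}u,\qquad u(0)=u_0,\qquad x\in\R .
\end{equation}
The profile $v=e^{-itH}u$ solves $iv_t=N_t(v)$, where
$N_t(f)=e^{-itH}\big(|e^{itH}f|^{2k}e^{itH}f\big)$ is $\pi/2$-periodic in $t$. The resonant equation is
\begin{equation}\label{res}
iw_t=\T(w),\qquad w(0)=u_0,\qquad \T(f)=\frac1\pi\int_0^\pi N_r(f)\,dr .
\end{equation}
Throughout, $u$ and $w$ denote the solutions of \eqref{nls} and \eqref{res} with the same data. The space $\HH^s$ has norm $\|f\|_s=\|H^{s/2}f\|_{L^2}$, and we set
\[
s_k=\max\Big(0,\frac12-\frac1k\Big).
\]
In particular $s_1=s_2=0$. Up to the values of the constants, Fennell's theorem says that if $s>1/2$, and if both $\|u(t)\|_s\leq\epsilon$ and $\|w(t)\|_s\leq\epsilon$ on $[0,T]$, then
\begin{equation}\label{old}
\|u(t)-e^{itH}w(t)\|_s\leq C\epsilon^{2k+1}e^{C\epsilon^{2k}t},\qquad 0\leq t\leq T.
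\end{equation}

\subsection{Obtained results}

\subsubsection{An approximation theorem at critical regularity}
Our first result lowers the regularity to $s_k$. It assumes nothing about $u$, and only the critical norm of $w$ has to be small.

\begin{thm*}[Theorem \ref{thm:approx} and Corollary \ref{cor:uncond}]
Let $s\geq s_k$, $u_0\in\HH^s$, $\epsilon\leq c$ and $T\leq c\,\epsilon^{-2k}\log(1/\epsilon)$. If $\|w(t)\|_{s_k}\leq\epsilon$ on $[0,T]$, then $u$ exists on $[0,T]$ and
\[
\|u(t)-e^{itH}w(t)\|_s\leq C\epsilon^{2k}e^{C\epsilon^{2k}t}\|u_0\|_s .
\]
The assumption on $w$ holds automatically if $k\leq2$ and $\|u_0\|_{L^2}\leq\epsilon$, or if $k$ is arbitrary and $\|u_0\|_1\leq\epsilon$.
\end{thm*}

We compare the two flows once per period, as in stroboscopic averaging \cite{CCMM}, and expand the period map by means of Strichartz estimates. For $k=2$ this expansion corresponds, under the lens transform, to the expansion of the mass-critical wave operators in \cite{CO}.

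\subsubsection{Optimality of the regularity}

\begin{thm*}[Theorem \ref{thm:reg}]
If $s<s_k$, then \eqref{old} is false. Solutions bounded by $\epsilon$ in $\HH^s$ can have an error of size $c\,\epsilon$ before time $\pi$.
\end{thm*}

The obstructions are scaling and Galilean invariance, as in the illposedness theory of NLS \cite{CCT}.

\subsubsection{Optimality of the error and of the time scale}
Our main result is a lower bound of the same form as \eqref{old}. It holds for the distance modulo phase rotations and the linear flow,
\[
\dist(f,g)=\inf_{\gamma,\theta\in\R}\|f-e^{i\gamma}e^{i\theta H}g\|_s ,
\]
which satisfies $\dist(u(t),w(t))\leq\|u(t)-e^{itH}w(t)\|_s$.

\begin{thm*}[Theorem \ref{thm:lower}]
Let $k\geq1$ and $s\geq s_k$. For every small $\epsilon$ and every $T\geq1$ there are data $u_0$ and a time $t\leq T$ such that $u$ and $w$ are bounded by $\epsilon$ in $\HH^s$ on $[0,t]$, and
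\[
\dist(u(t),w(t))\geq c\min\big(\epsilon,\ \epsilon^{2k+1}e^{c\epsilon^{2k}T}\big).
\]
\end{thm*}

Taking $T$ to be a small multiple of $\epsilon^{-2k}\log(1/\epsilon)$ in the upper bound, and a large multiple in the lower bound, gives the following.

\begin{corr*}
Let $k\in\{1,2\}$ and $s\geq0$, or let $k\geq3$ and $s\geq1$. Fix a sufficiently small $\theta>0$. Let $T_*(\epsilon)$ be the supremum of the times $T$ such that, whenever $\|u_0\|_s\leq\epsilon$, the solution $u$ exists on $[0,T]$ and satisfies $\|u(t)-e^{itH}w(t)\|_s\leq\theta\epsilon$ there. Then for all small $\epsilon$,
\[
c\,\epsilon^{-2k}\log(1/\epsilon)\leq T_*(\epsilon)\leq C\epsilon^{-2k}\log(1/\epsilon).
\]
\end{corr*}

The lower bound needs an exponentially unstable solution of \eqref{res}. For $k=1$ we use the Hermite function $\phi_2$, whose linear instability at small amplitude is known; see \cite{ZAKP} and the references there. For $k\geq2$ we construct a rotating wave close to $\phi_0+a\phi_n$, with $n$ large and $a$ small. Waves of this kind were studied for another resonant system in \cite{BHP}. Here the Gaussian induces a weak dispersion on the modes near $n$, and the response of the mode $\phi_2$ reverses the sign of their self-interaction. The sidebands $n\pm2$ then undergo a modulational instability of Benjamin--Feir type \cite{BF}.

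For the cubic and quintic equations, which are the subject of \cite{Fennell}, these results cover every $s\in\R$. When $k\geq3$ and $s_k\leq s<1$, the bound on the critical norm of $w$ is automatic up to time $c\,\epsilon^{-2k}$, but remains a hypothesis after that time. We do not know whether it can be removed in this range.

\subsection{Plan of the article}
Section 2 proves the approximation theorem and Section 3 the optimality of $s_k$. Section 4 constructs the unstable waves, and Section 5 deduces the lower bound.

\subsection{Notations and conventions}
\begin{itemize}
\item The positive constants $c$ and $C$ depend only on $k$ and $s$. We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. We set $\jap{x}=(1+x^2)^{1/2}$.
\item The $\phi_m$ are the $L^2$ normalized Hermite functions with positive leading coefficient. We set $\NN=(H-1)/2$, so that $\NN\phi_m=m\phi_m$.
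\item The operators $e^{i\gamma}e^{i\theta H}$ are isometries of every $\HH^s$ and commute with $\T$. In particular $\dist$ is symmetric and satisfies the triangle inequality.
\end{itemize}

\section{An approximation theorem at critical regularity}

For $s\geq0$, let $X^s$ be the space of $u\in C([0,\pi];\HH^s)$ with $H^{s/2}u\in L^6([0,\pi]\times\R)$, with its natural norm. Solutions of \eqref{nls} are understood to lie in $X^{s_k}$ locally in time. We use three standard facts.

First, Mehler's formula and \cite{KT} give the Strichartz estimates
\begin{equation}\label{str}
\|e^{itH}f\|_{X^s}\lesssim\|f\|_s,\qquad
\Big\|\int_0^te^{i(t-r)H}F(r)\,dr\Big\|_{X^s}\lesssim\|H^{s/2}F\|_{L^{6/5}([0,\pi]\times\R)} .
\end{equation}
Second, for $1<p<\infty$ and $s\geq0$ we have \cite{DG}
\begin{equation}\label{equiv}
\|H^{s/2}f\|_{L^p}\sim\|\jap{\partial_x}^sf\|_{L^p}+\|\jap{x}^sf\|_{L^p},
\qquad \jap{\partial_x}=(1-\partial_x^2)^{1/2}.
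\end{equation}
Third, the fractional Leibniz rule \cite{GO} states that
\[
\|\jap{\partial_x}^s(fg)\|_{L^p}\lesssim\|\jap{\partial_x}^sf\|_{L^{p_1}}\|g\|_{L^{q_1}}+\|f\|_{L^{p_2}}\|\jap{\partial_x}^sg\|_{L^{q_2}}
\]
when $s\geq0$, $1/p=1/p_j+1/q_j$, and all exponents lie in $(1,\infty)$.

\begin{lemma}\label{lem:multi}
For every $s\geq0$,
\[
\Big\|\int_0^te^{i(t-r)H}\big(u_1\cdots u_{k+1}\overline{u_{k+2}\cdots u_{2k+1}}\big)dr\Big\|_{X^s}
\lesssim\sum_j\|u_j\|_{X^s}\prod_{i\neq j}\|u_i\|_{X^{s_k}} .
\]
Consequently the multilinear operator associated to $\T$ satisfies
\begin{equation}\label{tame}
\|\T(f_1,\dots,f_{2k+1})\|_s\lesssim\sum_j\|f_j\|_s\prod_{i\neq j}\|f_i\|_{s_k}.
\end{equation}
\end{lemma}

\begin{proof}
We first check that $X^{s_k}\subset L^{3k}_{t,x}$. For $k=1$, interpolation gives $X^0\subset L^{12}_tL^3_x\subset L^3_{t,x}$. For $k\geq2$, interpolation bounds $H^{s_k/2}u$ in $L^{3k}_tL^p_x$ with $1/p=1/2-2/(3k)$. Since $1/p-s_k=1/(3k)$, the inclusion follows from \eqref{equiv} and Sobolev embedding.

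Now $5/6=1/6+2k/(3k)$. By \eqref{equiv}, the Leibniz rule and H\"older's inequality,
\[
\big\|H^{s/2}(u_1\cdots\overline{u_{2k+1}})\big\|_{L^{6/5}_{t,x}}\lesssim\sum_j\|H^{s/2}u_j\|_{L^6_{t,x}}\prod_{i\neq j}\|u_i\|_{L^{3k}_{t,x}} .
\]
The first estimate follows from \eqref{str}. For the second take $u_j=e^{itH}f_j$ and $t=\pi$.
\end{proof}

Thus \eqref{res} is an ordinary differential equation in $\HH^s$, $s\geq s_k$, with a polynomial vector field.

\begin{lemma}\label{lem:period}
Let $s\geq0$ and $f\in\HH^s\cap\HH^{s_k}$, with $\|f\|_{s_k}\leq c$. The solutions $u$ and $w$ with data $f$ exist on $[0,\pi]$, are bounded there by $C\|f\|_s$ in $\HH^s$, and satisfy
\[
\Big\|e^{-itH}u(t)-f+i\int_0^tN_r(f)\,dr\Big\|_s+\big\|w(t)-f+it\,\T(f)\big\|_s\lesssim\|f\|_{s_k}^{4k}\|f\|_s .
\]
The two first order terms are $O(\|f\|_{s_k}^{2k}\|f\|_s)$ in $\HH^s$.
\end{lemma}

\begin{proof}
Assume $f\neq0$, and give $X^s\cap X^{s_k}$ the norm $\|u\|_{X^s}/\|f\|_s+\|u\|_{X^{s_k}}/\|f\|_{s_k}$. Duhamel's formula reads $u=u^0+\mathcal D(u,\dots,u)$. Here $u^0=e^{itH}f$ has norm $O(1)$, and by Lemma \ref{lem:multi} the multilinear map $\mathcal D$ has norm $O(\delta)$, with $\delta=\|f\|_{s_k}^{2k}$. The contraction principle gives a solution $u=u^0+O(\delta)$. Substituting once more gives $u=u^0+\mathcal D(u^0,\dots,u^0)+O(\delta^2)$, which is the claim for $u$. The proof for $w$ is the same, with \eqref{tame}.
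\end{proof}

\begin{thm}\label{thm:approx}
Let $k\geq1$ and $s\geq s_k$. There are $c,C>0$ with the following property. Let $u_0\in\HH^s$, $0<\epsilon\leq c$ and $T\leq c\,\epsilon^{-2k}\log(1/\epsilon)$. Suppose that $w$ exists in $\HH^{s_k}$ on $[0,T]$, with $\|w(t)\|_{s_k}\leq\epsilon$. Then $u$ and $w$ exist in $\HH^s$ on $[0,T]$, and
\[
\|u(t)-e^{itH}w(t)\|_s\leq C\epsilon^{2k}e^{C\epsilon^{2k}t}\|u_0\|_s,\qquad 0\leq t\leq T.
\]
\end{thm}

\begin{proof}
Set $\delta=\epsilon^{2k}$. For $m\pi\leq T$ let $v_m=v(m\pi)$, $w_m=w(m\pi)$ and $e_m=v_m-w_m$. Since $N_t$ is periodic, Lemma \ref{lem:period} can be restarted at time $m\pi$ as long as $\|e_m\|_{s_k}\leq\epsilon$. At the end of a period, the first order terms in that lemma are both equal to $-i\pi\T(f)$. Hence, for $\sigma\in\{s_k,s\}$ and $B_m^\sigma=\|v_m\|_\sigma+\|w_m\|_\sigma$,
\begin{align}
\|e_{m+1}\|_\sigma&\leq\|e_m\|_\sigma+\pi\|\T(v_m)-\T(w_m)\|_\sigma+C\delta^2B^\sigma_m\notag\\
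&\leq(1+C\delta)\|e_m\|_\sigma+C\big(\epsilon^{2k-1}\|e_m\|_{s_k}+\delta^2\big)B_m^\sigma ,\label{rec}
\end{align}
where we used \eqref{tame}. The lemma also gives $B^\sigma_{m+1}\leq(1+C\delta)B^\sigma_m$.

Take $\sigma=s_k$. Then $B_m^\sigma\leq3\epsilon$, so \eqref{rec} and $e_0=0$ give $\|e_m\|_{s_k}\leq\delta\epsilon\,e^{C\delta m}$. If $c$ is small, this is at most $\epsilon$ for $m\pi\leq T$. By induction the solutions exist on $[0,T]$.

Now take $\sigma=s$. We have $B_m^s\leq2e^{C\delta m}\|u_0\|_s$, so the last term in \eqref{rec} is at most $C\delta^2e^{C\delta m}\|u_0\|_s$. Summing, and enlarging $C$, gives $\|e_m\|_s\leq C\delta e^{C\delta m}\|u_0\|_s$. Finally, on $[m\pi,(m+1)\pi]$ we have $\|v(t)-v_m\|_s+\|w(t)-w_m\|_s\lesssim\delta B^s_m$. Since $\|u-e^{itH}w\|_s=\|v-w\|_s$, the theorem follows.
\end{proof}

\begin{corr}\label{cor:uncond}
The assumption on $w$ in Theorem \ref{thm:approx} holds in each of the following cases:
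\begin{enumerate}[label=(\roman*)]
\item $k\leq2$ and $\|u_0\|_0\leq\epsilon$;
\item $\|u_0\|_1\leq\epsilon$;
\item $\|u_0\|_{s_k}\leq\epsilon/2$ and $T\leq c\,\epsilon^{-2k}$.
\end{enumerate}
\end{corr}

\begin{proof}
The number $\jap{\T(f),f}_{L^2}$ is real. For Schwartz $f$, the number $\Im\jap{H^{1/2}\T(f),H^{1/2}f}_{L^2}$ is a multiple of $\int_0^\pi\frac{d}{dr}\|e^{irH}f\|_{L^{2k+2}}^{2k+2}dr=0$. By \eqref{tame} and density, it vanishes for all $f\in\HH^1$. So \eqref{res} conserves $\|w\|_0$ and $\|w\|_1$, which gives (i) and (ii). Case (iii) follows from $\|w_t\|_{s_k}\lesssim\|w\|_{s_k}^{2k+1}$.
\end{proof}

\section{Optimality of the regularity}

\begin{thm}\label{thm:reg}
Let $k\geq1$ and $s<s_k$. There is $c>0$ such that, for every small $\epsilon$, there are a Schwartz function $u_0$ and a time $t\in(0,\pi]$ with
\[
\sup_{[0,\pi]}\|u\|_s\leq\epsilon,\qquad\sup_{[0,\pi]}\|w\|_s\leq\epsilon,\qquad\|u(t)-e^{itH}w(t)\|_s\geq c\,\epsilon .
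\]
\end{thm}

\begin{proof}
\emph{Case one: $s<0$.} Fix an integer $M>|s|$. The function $\T(\phi_0)$ is a multiple of $\phi_0$, whereas $N_0(\phi_0)=\phi_0^{2k+1}$ is not. So $\int_0^t(N_r-\T)(\phi_0)\,dr\neq0$ for some small $t>0$. By Lemma \ref{lem:period} we can fix a small $b>0$ such that the profile $v$ and the resonant solution $w$ with data $b\phi_0$ are bounded in $\HH^{2M}$ on $[0,\pi]$, and $v(t)\neq w(t)$.

For $z=(y,\xi)\in\R^2$ let $\tau_zf(x)=e^{i\xi(x-y/2)}f(x-y)$. We have $e^{irH}\tau_z=\tau_{z(r)}e^{irH}$, where $z(r)$ is a rotation of $z$. Hence $\tau_z$ commutes with $N_r$ and $\T$. The profile and the resonant solution with data $u_0=b\tau_z\phi_0$ are therefore $\tau_zv$ and $\tau_zw$.

From $\tau_z^{-1}H\tau_z=H+|z|^2+2yx-2i\xi\partial_x$ we get $\|(H-|z|^2)^M\tau_zf\|_0\lesssim|z|^M\|f\|_{2M}$ for $|z|\geq1$. So the part of $\tau_zf$ with spectrum outside $[|z|^2/2,2|z|^2]$ has $L^2$ norm $O(|z|^{-M}\|f\|_{2M})$. As $s<0$, it follows that
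\[
c|z|^s\|f\|_0-C|z|^{-M}\|f\|_{2M}\leq\|\tau_zf\|_s\leq C|z|^s\|f\|_{2M}.
\]
Apply the upper bound to $v$ and $w$, and the lower bound to $v(t)-w(t)$. Then choose $|z|^s$ to be a small fixed multiple of $\epsilon$.

\emph{Case two: $0\leq s<s_k$.} Let $u_0=b\lambda^{1/k}\phi_0(\lambda x)$, with $b$ small and $\lambda$ large. For $\sigma\geq0$ we have $\|u_0\|_\sigma\sim b\lambda^{\sigma-s_k}$, so Lemma \ref{lem:period} applies. Because $s<1/2$, we also have
$\|u_0\|_{-s}\lesssim\||\xi|^{-s}\widehat{u_0}\|_{L^2}\sim\lambda^{-s}\|u_0\|_0$.

Let $t=\|u_0\|_0^2/(2\|u_0\|_1^2)\sim\lambda^{-2}$ and $p=2k+2$. For $0\leq r\leq t$ we have $|\jap{e^{irH}u_0,u_0}_{L^2}|\geq\|u_0\|_0^2/2$. By H\"older's inequality, $\|e^{irH}u_0\|_{L^p}\gtrsim\|u_0\|_0^2/\|u_0\|_{L^{p'}}\sim\|u_0\|_{L^p}$. Therefore
\[
\Big\langle\int_0^tN_r(u_0)\,dr,\,u_0\Big\rangle_{L^2}=\int_0^t\|e^{irH}u_0\|_{L^p}^p\,dr\gtrsim b^{2k}\|u_0\|_0^2 .
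\]
By duality, $\|\int_0^tN_r(u_0)\,dr\|_s\gtrsim b^{2k}\|u_0\|_s$. Lemma \ref{lem:period} and \eqref{tame} now give
\[
\|u(t)-e^{itH}w(t)\|_s\geq\big(cb^{2k}-Cb^{2k}\lambda^{-2}-Cb^{4k}\big)\|u_0\|_s .
\]
Fix $b$ small, and choose $\lambda$ so that $b\lambda^{s-s_k}$ is a small fixed multiple of $\epsilon$.
\end{proof}

\section{Unstable waves of the resonant equation}

In this section $f_m=\jap{f,\phi_m}_{L^2}$ denotes the $m$th Hermite coefficient of $f$, and $|f|_1=\sum_m|f_m|$. We write $\T'(Q)$ for the real linear derivative of $\T$ at $Q$.

\begin{prop}\label{prop:wave}
For every $k\geq1$ there are a real Schwartz function $Q$, numbers $\mu,\alpha\in\R$ and $\kappa\in\C$ with $\Re\kappa>0$, and a bounded real linear map $\chi:L^2\to\C$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\T(Q)=(\mu+\alpha\NN)Q$.
\item Every $L^2$ solution of the linearized equation
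\begin{equation}\label{lin}
i\zeta_t=\T'(Q)\zeta-(\mu+\alpha\NN)\zeta
\end{equation}
satisfies $\chi(\zeta(t))=e^{\kappa t}\chi(\zeta(0))$.
\item $\chi(iQ^{2k+1})\neq0$.
\end{enumerate}
\end{prop}

Property (iii) says that the full nonlinearity pushes $Q$ in an unstable direction.

\subsection{The linearized equation}

In Hermite coordinates,
\begin{equation}\label{coef}
\T(f)_m=\sum\Big(\int_\R\phi_{m_1}\cdots\phi_{m_{2k+1}}\phi_m\Big)f_{m_1}\cdots f_{m_{k+1}}\overline{f_{m_{k+2}}\cdots f_{m_{2k+1}}},
\end{equation}
where the sum is restricted by the resonance condition
\[
m_1+\dots+m_{k+1}-m_{k+2}-\dots-m_{2k+1}=m .
\]
Let $Q$ be real and set $Q^\theta=e^{i\theta\NN}Q$. Then $(\T'(Q)\zeta)_m=\sum_{m'}(V_{mm'}\zeta_{m'}+W_{mm'}\overline{\zeta_{m'}})$, where
\begin{align*}
V_{mm'}&=\frac{k+1}{2\pi}\int_0^{2\pi}\!\!\int_\R(Q^\theta)^k(\overline{Q^\theta})^k\,e^{i(m'-m)\theta}\phi_m\phi_{m'}\,dx\,d\theta,\\
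W_{mm'}&=\frac{k}{2\pi}\int_0^{2\pi}\!\!\int_\R(Q^\theta)^{k+1}(\overline{Q^\theta})^{k-1}e^{-i(m+m')\theta}\phi_m\phi_{m'}\,dx\,d\theta .
\end{align*}
Both matrices are real and symmetric. For Schwartz $Q$ they are bounded on $\ell^2$, by H\"older's inequality.

Suppose that $I_+$ and $I_-$ are disjoint sets of indices such that, for $m\in I_\pm$, we have $V_{mm'}=0$ unless $m'\in I_\pm$, and $W_{mm'}=0$ unless $m'\in I_\mp$. Let $I=I_+\cup I_-$, let $\sigma_m=\pm1$ on $I_\pm$, and let $K$ be the restriction of $V+W$ to $I\times I$. Set $z_m=\zeta_m$ on $I_+$ and $z_m=\overline{\zeta_m}$ on $I_-$. Then \eqref{lin} implies
\[
i\sigma_m\dot z_m=(Kz)_m-(\mu+\alpha m)z_m,\qquad m\in I.
\]
We will find $\xi\in\ell^2(I)$ and $\lambda\in\C$ with
\begin{equation}\label{eig}
(K\xi)_m-(\mu+\alpha m)\xi_m=\lambda\sigma_m\xi_m\quad(m\in I),\qquad\Im\lambda>0,
\end{equation}
and
\begin{equation}\label{trans}
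\sum_{m\in I}\xi_mF_m\neq0,\qquad\text{where }F=Q^{2k+1}.
\end{equation}
This suffices for (ii) and (iii). Indeed, set $\chi(\zeta)=\sum_{m\in I}\sigma_m\xi_mz_m$. By \eqref{eig} the sequence $(\mu+\alpha m)\xi_m$ is in $\ell^2$, so we may differentiate term by term. The symmetry of $K$ then gives (ii) with $\kappa=-i\lambda$. Since $F$ is real, $\chi(iF)=i\sum_I\xi_mF_m$, which gives (iii).

\subsection{The cubic case}

\begin{proof}[Proof of Proposition \ref{prop:wave} for $k=1$]
Take $Q=\phi_2$, $\mu=\int\phi_2^4$ and $\alpha=0$. Then (i) follows from \eqref{coef}, and we may take $I_+=\{4\}$ and $I_-=\{0\}$. With $Y=2x^2$ we have
\[
\phi_2=\frac{Y-1}{\sqrt2}\phi_0,\qquad\phi_4=\frac{Y^2-6Y+3}{\sqrt{24}}\phi_0,\qquad\int Y^j\phi_0^4=\frac{(2j-1)!!}{2^j\sqrt{2\pi}} .
\]
In units of $(2\pi)^{-1/2}$, this gives
\[
\int\phi_2^4=\frac{41}{64},\quad\int\phi_2^2\phi_4^2=\frac{329}{1024},\quad\int\phi_2^2\phi_0^2=\frac38,\quad\int\phi_2^2\phi_0\phi_4=\frac{3\sqrt6}{128},\quad\int\phi_2^3\phi_0=\frac1{16\sqrt2}.
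\]
With $\Lambda=1024\sqrt{2\pi}\,\lambda$, the equation in \eqref{eig} becomes
\[
\begin{pmatrix}2-\Lambda&24\sqrt6\\24\sqrt6&112+\Lambda\end{pmatrix}\begin{pmatrix}\xi_4\\\xi_0\end{pmatrix}=0 .
\]
It has the solution $\Lambda=-55+3i\sqrt{23}$, $\xi_4=24\sqrt6$, $\xi_0=\Lambda-2$. The sum in \eqref{trans} has imaginary part $3\sqrt{23}\int\phi_2^3\phi_0\neq0$.
\end{proof}

\subsection{Integrals of Hermite functions}

For the rest of this section $k\geq2$ is fixed and $n$ is a large multiple of $4$. The symbols $O$ and $o$ refer to $n\to\infty$. We set
\[
\eta=n^{-1/4},\qquad\nu=\frac1{\pi\sqrt{2n}}\sim\eta^2 .
\]
We use the following classical facts \cite[Chapter 8]{Szego}, \cite[Chapter 1]{Than}. The $\phi_m$ are uniformly bounded, and $|\phi_m(x)|\lesssim m^{-1/4}$ for $x^2\leq m$. Hence $|\phi_m(x)|\lesssim m^{-1/4}\jap{x}^{1/2}$ for all $x$ and all $m\geq1$. As $m\to\infty$ through even values,
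\[
\phi_m(x)=(-1)^{m/2}\Big(\frac2{\pi^2m}\Big)^{1/4}\big(\cos(\sqrt{2m}\,x)+o(1)\big)
\]
locally uniformly in $x$.

Each index that occurs below is either \emph{low}, meaning equal to $0$ or $2$, or \emph{high}, meaning at least $n-2$. A low index supplies a Gaussian factor. So if exactly $h$ of the indices are high,
\begin{equation}\label{count}
\int\phi_{m_1}\cdots\phi_{m_{2k+2}}=
\begin{cases}O(\eta^h)&\text{if }h<2k+2,\\O(1)&\text{if }h=2k+2,\end{cases}
\end{equation}
uniformly in the indices. For a fixed Schwartz function $f$, dominated convergence and the Riemann--Lebesgue lemma give
\begin{equation}\label{local}
\int f\phi_n\phi_{n\pm2}=-\nu\Big(\int f+o(1)\Big),\qquad
\int f\phi_n^2\phi_m\phi_{m'}=\frac32\nu^2\Big(\int f+o(1)\Big),
\end{equation}
where either $m=m'=n$ or $m,m'\in\{n-2,n+2\}$. We also record the Gaussian integrals
\begin{equation}\label{gauss}
g_j:=\int\phi_0^{2j}=\pi^{(1-j)/2}j^{-1/2},\qquad\int\phi_0^{2j-1}\phi_2=-\frac{j-1}{\sqrt2\,j}\,g_j .
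\end{equation}

We need finer information on $A_m=\int\phi_0^{2k}\phi_m^2$. Integrating Mehler's identity
\[
\sum_mz^m\phi_m(x)^2=\big(\pi(1-z^2)\big)^{-1/2}\exp\Big(-\frac{1-z}{1+z}x^2\Big)
\]
against $\phi_0^{2k}$ gives
\[
\sum_mA_mz^m=g_{k+1}(1-z)^{-1/2}\Big(1+\frac{k-1}{k+1}z\Big)^{-1/2}.
\]
The last factor is analytic in a disc of radius greater than $1$. Darboux's theorem \cite[Theorem 8.4]{Szego} therefore yields
\[
A_m=\gamma_0m^{-1/2}+\gamma_1m^{-3/2}+\gamma_2m^{-5/2}+O(m^{-7/2}),\qquad\gamma_0>0 .
\]
Hence, for large $n$, the following two numbers are positive and have the indicated sizes:
\begin{equation}\label{betad}
\beta=\frac{k+1}2(A_{n-2}-A_{n+2})\sim n^{-3/2},\qquad d=\frac{k+1}2(A_{n+2}-2A_n+A_{n-2})\sim n^{-5/2}.
\end{equation}
They satisfy $(k+1)(A_{n\pm2}-A_n)=d\mp\beta$. The generating function also gives $A_2=g_{k+1}(k^2+2)/(2(k+1)^2)$.

Define three constants, independent of $n$, by
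\[
\Omega=(k+1)A_2-g_{k+1}=\frac{k(k-2)}{2(k+1)}g_{k+1},\qquad G=\frac{k^2-1}{\sqrt2}g_k,\qquad D=\frac34k^2(k+1)g_{k-1}.
\]
The instability rests on the inequality
\begin{equation}\label{sign}
\frac{D\Omega}{G^2}=\frac34\cdot\frac{1-2/k}{(1-k^{-2})^{5/2}}\leq\frac34,
\end{equation}
which holds because $(1-k^{-2})^{5/2}\geq1-5/(2k^2)\geq1-2/k$. Let
\[
\omega=\Omega+\beta,\qquad\text{so that }n^{-3/2}\lesssim\omega\lesssim1\text{ and }\omega\to\Omega .
\]
By \eqref{sign}, for large $n$ the number $G^2/\omega-D$ is positive and comparable to $1/\omega$. We fix the amplitude $a>0$ by
\begin{equation}\label{amp}
a^2\nu^2\Big(\frac{G^2}\omega-D\Big)=d .
\end{equation}
Then $a^2\sim\omega n^{-3/2}$, and in particular $n^{-3/2}\lesssim a\lesssim\eta^3$.

\subsection{Construction of the wave}

\begin{lemma}\label{lem:Q}
For large $n$ there is a real Schwartz function
\[
Q=\phi_0+a\phi_n+R,\qquad R=\sum_{l\geq2}R_{ln}\phi_{ln},\qquad|R|_1\leq a^2\eta^2,
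\]
with $\T(Q)=(\mu+\alpha\NN)Q$ for some $\mu,\alpha\in\R$. The numbers $\mu_l=\mu+\alpha nl$ satisfy
\begin{equation}\label{mus}
\mu_0=g_{k+1}+O(a^2\eta^2),\qquad\mu_1=(k+1)A_n+(D+o(1))a^2\nu^2,\qquad|\mu_l|\gtrsim l\quad(l\geq2).
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be any real function of the stated form in the ball $|R|_1\leq a^2\eta^2$. By \eqref{coef}, $\T(Q)$ is real and involves only indices divisible by $n$. Define
\[
\mu_0=\T(Q)_0,\qquad\mu_1=\T(Q)_n/a,\qquad\mu_l=\mu_0+l(\mu_1-\mu_0).
\]
The equation to be solved is then the fixed point problem
\begin{equation}\label{fix}
R_{ln}=\T(Q)_{ln}/\mu_l,\qquad l\geq2 .
\end{equation}
Expand $\T(Q)$ by multilinearity, and call the arguments $a\phi_n$ and $R$ high. In \eqref{coef} the input indices determine the output index, so \eqref{count} gives bounds in the norm $|\cdot|_1$. The terms with five or more high arguments are $O(a^5)$. All other terms contain a factor $\phi_0$.

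A term with exactly one high argument does not contribute to the index $0$. This gives the formula for $\mu_0$.

At the index $n$, the terms with one high argument give $(k+1)aA_n$. The terms with three arguments $a\phi_n$ and no other high argument give
\[
k\binom{k+1}2a^3\int\phi_0^{2k-2}\phi_n^4=(D+o(1))a^3\nu^2,
\]
by \eqref{local}. Every remaining term is $O(a^5)$, or contains $R$ and a second high argument and is $O(a|R|_1\eta^3)$. Both bounds are $O(a^3\eta^5)$. This gives the formula for $\mu_1$. Since $\mu_1\to0$ and $\mu_0\to g_{k+1}$, the bound on $\mu_l$ follows.

At the indices $ln$ with $l\geq2$, the terms with one high argument must contain $R$. So this part of $\T(Q)$ has norm $O(\eta^2|R|_1+a^2\eta^3+a^5)=O(a^2\eta^3)$, and its Lipschitz constant as a function of $R$ is $O(\eta^2+a)$. The numbers $\mu_0$ and $\mu_1$ have Lipschitz constants $O(1)$, because $R$ enters $\T(Q)_n$ only together with a second high argument. The same is then true of $1/\mu_l$, uniformly in $l\geq2$. Hence the right hand side of \eqref{fix} is a contraction of the ball for large $n$.

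Finally, $m\leq m_1+\dots+m_{k+1}$ in \eqref{coef}. So $\T$ preserves the finiteness of $\sum_m\jap{m}^M|f_m|$ for each $M$. Equation \eqref{fix} gains one power of $l$. By induction the coefficients of $Q$ decay faster than any power, and $Q$ is Schwartz.
\end{proof}

\subsection{The unstable eigenvalue}

Since $Q^\theta$ has period $2\pi/n$ in $\theta$, we may take
\[
I_\pm=\{m\geq0:\ m\equiv\pm2\bmod n\}.
\]
Let $J=I\setminus\{2,n+2,n-2\}$.

\begin{lemma}\label{lem:K}
The matrix $K$ satisfies
\begin{align*}
K_{2,2}&=(k+1)A_2+O(a^2\eta^2),&K_{2,n\pm2}&=(G+o(1))a\nu,\\
K_{n\pm2,n\pm2}&=(k+1)A_{n\pm2}+(2D+o(1))a^2\nu^2,&K_{n+2,n-2}&=(D+o(1))a^2\nu^2,
\end{align*}
and
\[
\sum_{m\in J}|K_{m,2}|\lesssim a\eta^2,\qquad\sum_{m\in J}|K_{m,n\pm2}|\lesssim a\eta^3,\qquad\sup_{m'\in J}\sum_{m\in J}|K_{mm'}|\lesssim\eta^2 .
\]
\end{lemma}

\begin{proof}
Expand the $2k$ factors of $Q$ in $V$ and $W$, and use \eqref{count}. The terms in which all these factors are high contribute $O(a^4)=O(a^2\eta^6)$ to each column sum. This is acceptable in every estimate, so we consider only the other terms.

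A term with exactly one high factor does not contribute to a diagonal entry of $V$. This gives the formula for $K_{2,2}$, and also
\[
K_{n\pm2,n\pm2}=(k+1)A_{n\pm2}+(k+1)k^2a^2\int\phi_0^{2k-2}\phi_n^2\phi_{n\pm2}^2+O(a^2\eta^5).
\]
The leading part of $K_{2,n+2}=V_{2,n+2}$ has one conjugated factor $a\phi_n$, which can be chosen in $k$ ways. The leading part of $K_{2,n-2}=W_{2,n-2}$ has one unconjugated factor $a\phi_n$, which can be chosen in $k+1$ ways. Thus
\[
K_{2,n\pm2}=k(k+1)a\int\phi_0^{2k-1}\phi_2\,\phi_n\phi_{n\pm2}+O(a^2\eta^3).
\]
In $K_{n+2,n-2}=W_{n+2,n-2}$, a single high factor must be $R$, and it contributes $O(|R|_1\eta^3)$. Thus
\[
K_{n+2,n-2}=k\binom{k+1}2a^2\int\phi_0^{2k-2}\phi_n^2\phi_{n+2}\phi_{n-2}+O(a^2\eta^5).
\]
The stated formulas now follow from \eqref{local} and \eqref{gauss}.

An entry that joins $J$ to $2$ or to $n\pm2$ needs at least one high factor of $Q$. Its integral then has at least two or three high indices respectively. An entry within $J$ has at least two high indices. The column index and the indices of the factors determine the row index, so the three sums are bounded as claimed.
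\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wave} for $k\geq2$]
Lemma \ref{lem:Q} gives (i). It remains to establish \eqref{eig} and \eqref{trans}.

Each $m\in I$ has the form $ln+2\sigma_m$, and then $\mu+\alpha m=\mu_l+2\alpha\sigma_m$. We look for an eigenvalue
\[
\lambda=-2\alpha-\beta+d\Lambda,\qquad|\Lambda|\leq2 .
\]
The equation in \eqref{eig} becomes $\mathcal M(\Lambda)\xi=0$, where
\[
\mathcal M(\Lambda)=K-\operatorname{diag}\big(\mu_l+(d\Lambda-\beta)\sigma_m\big).
\]
The matrices below are analytic in $\Lambda$, and the error bounds are uniform in $\Lambda$.

On $J$ we have $l\geq2$. By \eqref{mus} and Lemma \ref{lem:K}, the $J\times J$ block of $\mathcal M$ is a diagonal matrix with entries of modulus $\gtrsim1$, plus an operator of norm $O(\eta^2)$ on $\ell^1(J)$. It therefore has a uniformly bounded inverse on $\ell^1(J)$. Write $\xi_\pm=\xi_{n\pm2}$. The equations indexed by $J$ determine $(\xi_m)_{m\in J}$ in terms of $(\xi_2,\xi_+,\xi_-)$, with
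\begin{equation}\label{tail}
\sum_{m\in J}|\xi_m|\lesssim a\eta^2|\xi_2|+a\eta^3(|\xi_+|+|\xi_-|).
\end{equation}
Substitute this into the other three equations. By the symmetry of $K$, the $(2,2)$ entry changes by $O(a^2\eta^4)$, the entries joining $2$ and $n\pm2$ change by $O(a^2\eta^5)$, and the other four entries change by $O(a^2\eta^6)$. Set $q=a\nu$. Since $d+a^2\eta^2=o(\omega)$, the reduced matrix acting on $(\xi_2,\xi_+,\xi_-)$ is
\[
\begin{pmatrix}
(1+o(1))\omega&(G+o(1))q&(G+o(1))q\\
(G+o(1))q&d(1-\Lambda)+(D+o(1))q^2&(D+o(1))q^2\\
(G+o(1))q&(D+o(1))q^2&d(1+\Lambda)+(D+o(1))q^2
\end{pmatrix}.
\]
The first row gives
\begin{equation}\label{xi2}
\xi_2=-\frac q\omega\big((G+o(1))\xi_++(G+o(1))\xi_-\big).
\end{equation}
By \eqref{amp} we have $q^2(D-G^2/\omega)=-d$ and $q^2\lesssim q^2/\omega\sim d$. After eliminating $\xi_2$ and dividing by $d$, we are left with
\[
\left[\begin{pmatrix}-\Lambda&-1\\-1&\Lambda\end{pmatrix}+o(1)\right]\begin{pmatrix}\xi_+\\\xi_-\end{pmatrix}=0 .
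\]
The determinant converges uniformly to $-\Lambda^2-1$. By Rouch\'e's theorem it has a zero $\Lambda=i+o(1)$, with a null vector $\xi_+=1$, $\xi_-=-i+o(1)$. Then $\Im\lambda=d\Im\Lambda>0$, which proves \eqref{eig}.

We turn to \eqref{trans}. By \eqref{xi2}, $|\xi_2|^2\lesssim q^2/\omega^2\sim d/\omega\lesssim\eta^4$. The coefficients $F_m$ are bounded, so by \eqref{tail} the indices in $J$ contribute $O(a\eta^3)=o(q)$ to the sum. Next, by \eqref{count}, \eqref{local} and \eqref{gauss},
\begin{align*}
F_2&=\int\phi_0^{2k+1}\phi_2+O(a)=-\frac{k\,g_{k+1}}{\sqrt2(k+1)}+o(1),\\
F_{n\pm2}&=\int\phi_0^{2k+1}\phi_{n\pm2}+(2k+1)a\int\phi_0^{2k}\phi_n\phi_{n\pm2}+O(a^2)=-\big((2k+1)g_k+o(1)\big)q .
\end{align*}
In the second line we used that $a^2=o(q)$, that $q\gtrsim n^{-2}$, and that the Hermite coefficients of $\phi_0^{2k+1}$ decay faster than any power. Combining these formulas with \eqref{xi2}, we find
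\[
\frac{\omega}{(i-1)q}\sum_{m\in I}\xi_mF_m\ \longrightarrow\ (2k+1)g_k\Omega-\frac{k\,g_{k+1}G}{\sqrt2(k+1)}
=\frac{k\,g_kg_{k+1}}{2(k+1)}\,(k^2-3k-1).
\]
The polynomial $k^2-3k-1$ has no integer root. So \eqref{trans} holds for all large $n$, and we fix one such $n$.
\end{proof}

\section{Optimality of the error and of the time scale}

Fix $s\geq s_k$, and let $Q$, $\mu$, $\alpha$, $\kappa$ and $\chi$ be as in Proposition \ref{prop:wave}. Let $\Phi_\tau$ be the flow of \eqref{res} on $\HH^s$, and let $U_\tau=e^{-i\tau(\mu+\alpha\NN)}$. Then $\Phi_\tau(Q)=U_\tau Q$. We first pass from linear to nonlinear instability by the classical invariant cone argument; compare \cite[Section 5.1]{Henry}.

\begin{lemma}\label{lem:cone}
Let $\psi\in\HH^s$ satisfy $\chi(\psi)\neq0$, and let $Q_\delta=Q+\delta\psi+o(\delta)$ in $\HH^s$. There are $c_0>0$ and $r>1$ with the following property. For every small $\delta>0$ and every integer $M\geq0$, there is an integer $m\in[0,M]$ such that
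\[
\sup_{0\leq\tau\leq m}\|\Phi_\tau(Q_\delta)\|_s\leq2\|Q\|_s,\qquad\dist(\Phi_m(Q_\delta),Q)\geq c_0\min(1,\delta r^M).
\]
\end{lemma}

\begin{proof}
Regard $\HH^s$ as a real Hilbert space. The map $\Psi=U_{-1}\Phi_1$ is smooth near $Q$, fixes every point $e^{i\gamma}e^{i\theta H}Q$, and satisfies $\Psi^m=U_{-m}\Phi_m$. Its derivative at $Q$ is $L=L_1$, where $L_\tau$ is the flow of \eqref{lin}.

The operator $\T'(Q)$ is compact on $\HH^s$. By \eqref{tame}, it is enough to check this with $Q$ replaced by a finite Hermite sum. In that case $W$ has finitely many nonzero entries, and $V$ is a band matrix whose entries are $O(\jap{m}^{-1/2})$. Duhamel's formula gives
\[
(L-U_{-1})\zeta=-i\int_0^1U_{\tau-1}\T'(Q)L_\tau\zeta\,d\tau .
\]
By dominated convergence, $L-U_{-1}$ maps weakly null sequences to null sequences, so it is compact. Since $U_{-1}$ is unitary, the spectrum of the complexification of $L$ is discrete in $\{|z|>1\}$.

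Choose $r\in(1,|e^\kappa|)$ such that the circle $|z|=r$ avoids this spectrum. Let $P_+$ and $P_-$ be the spectral projections for its exterior and its interior; they are real. There are numbers $r_-<r<r_+$ and an equivalent norm with
\[
|\zeta|=|P_+\zeta|+|P_-\zeta|,\qquad|LP_+\zeta|\geq r_+|P_+\zeta|,\qquad|LP_-\zeta|\leq r_-|P_-\zeta| .
\]
Letting $j\to\infty$ in $\chi(P_-\psi)=e^{-j\kappa}\chi(L^jP_-\psi)$ shows that $\chi(P_-\psi)=0$. Hence $P_+\psi\neq0$, and $\psi$ lies in the interior of a cone $\mathcal C=\{|P_-\zeta|\leq B|P_+\zeta|\}$.

Let $\zeta_j=\Psi^j(Q_\delta)-Q$. For small $\delta$ we have $\zeta_0\in\mathcal C$ and $|P_+\zeta_0|\geq\delta|P_+\psi|/2$. Also $\zeta_{j+1}=L\zeta_j+O(|\zeta_j|^2)$. So if $\rho>0$ is small, the conditions $\zeta_j\in\mathcal C$ and $|\zeta_j|\leq\rho$ imply
\[
\zeta_{j+1}\in\mathcal C,\qquad|P_+\zeta_{j+1}|\geq r|P_+\zeta_j|,\qquad\sup_{j\leq\tau\leq j+1}\|\Phi_\tau(Q_\delta)\|_s\leq2\|Q\|_s .
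\]
Let $m$ be the first index with $|\zeta_m|>\rho$, or $m=M$ if there is no such index up to $M$. Then $\zeta_m\in\mathcal C$ and
\[
\min\big(\rho,\ \tfrac12\delta r^M|P_+\psi|\big)\leq|\zeta_m|\leq C\rho .
\]

It remains to bound $|\zeta_m-y|$ from below, where $Q+y=e^{i\gamma}e^{i\theta H}Q$. If $|y|\geq2|\zeta_m|$, then $|\zeta_m-y|\geq|\zeta_m|$. Otherwise we use that $Q+y$ is a fixed point of $\Psi$. This gives $y=Ly+O(|y|^2)$, and so $(r_+-1)|P_+y|\leq C|\zeta_m|^2$. For $\rho$ small enough,
\[
|\zeta_m-y|\geq|P_+\zeta_m|-|P_+y|\geq\frac{|\zeta_m|}{2(1+B)} .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:lower}
Let $k\geq1$ and $s\geq s_k$. There is $c>0$ such that the following holds for all $0<\epsilon\leq c$ and $T\geq1$. There are $u_0\in\HH^s$ and $t\in[0,T]$ such that $u$ and $w$ exist on $[0,t]$, are bounded there by $\epsilon$ in $\HH^s$, and satisfy
\[
\dist(u(t),w(t))\geq c\min\big(\epsilon,\ \epsilon^{2k+1}e^{c\epsilon^{2k}T}\big).
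\]
\end{thm}

\begin{proof}
We start the resonant flow from one solution of \eqref{nls} at two different times. The two resonant solutions separate, so they cannot both stay close to it.

Since $N_0(Q)=Q^{2k+1}$, Proposition \ref{prop:wave}(iii) allows us to fix $t_0\in(0,1]$ such that
\[
\psi=-i\int_0^{t_0}N_\tau(Q)\,d\tau\qquad\text{satisfies}\qquad\chi(\psi)\neq0 .
\]
Let $b=\epsilon/(2\|Q\|_s+1)$ and $\delta=b^{2k}$. Let $u$ and $w$ have data $bQ$, so that $w(t)=bU_{\delta t}Q$. By Lemma \ref{lem:period},
\[
u(t_0)=b\,e^{it_0H}Q_\delta,\qquad Q_\delta=Q+\delta\psi+O(\delta^2)\ \text{ in }\HH^s .
\]
The solutions of \eqref{nls} and \eqref{res} with data $u(t_0)$ are
\[
\tilde u(t)=u(t_0+t),\qquad\tilde w(t)=b\,e^{it_0H}\Phi_{\delta t}(Q_\delta).
\]
Apply Lemma \ref{lem:cone} with $M=\lfloor\delta(T-1)\rfloor$, and set $t_1=m/\delta$. Then $t_0+t_1\leq T$, and $\|\tilde w\|_s\leq\epsilon$ on $[0,t_1]$.

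As long as $\dist(u(t),w(t))\leq b$ we have $\|u(t)\|_s\leq\epsilon$, and Lemma \ref{lem:period} continues the solution. If this distance reaches $b$ on $[0,t_0+t_1]$, the theorem holds with $u_0=bQ$ at the first such time. Otherwise $u$ exists and is bounded by $\epsilon$ on the whole interval. The triangle inequality then gives
\begin{align*}
\dist\big(u(t_0+t_1),w(t_0+t_1)\big)+\dist\big(\tilde u(t_1),\tilde w(t_1)\big)
&\geq\dist\big(\tilde w(t_1),w(t_0+t_1)\big)\\
&=b\dist(\Phi_m(Q_\delta),Q)\geq c_0b\min(1,\delta r^M).
\end{align*}
Since $b\sim\epsilon$ and $M\geq\delta T-2$, the theorem holds either with $u_0=bQ$ and $t=t_0+t_1$, or with $u_0=u(t_0)$ and $t=t_1$.
\end{proof}

\end{document}
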